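\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}
\def\br#1{\langle #1\rangle}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{On fractional Laplacians with random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the dependence of the resolvent of the Navier fractional Laplacian on the domain, with a remainder that contains only $L_1$ norms. From this we derive Anderson localization for $(-\Delta)^m$ in $\R^n$ with an alloy-type random potential. For all $n\ge1$, $m>0$ and any strength of disorder, the bottom of the spectrum is pure point and the mean eigenfunction correlator is $O(|x|^{-n-2m}\ln|x|)$. For non-integer $m$ the power $n+2m$ is sharp.

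\medskip
\noindent
{\footnotesize\textbf{2020 Mathematics Subject Classification:} 47B80; 35R11; 82B44.}
\end{abstract}

\section{Introduction}

Let $m>0$. The fractional Laplacian $(-\Delta)^m$ is the self-adjoint operator in $L_2(\R^n)$ generated by the form
$$
Q_m[u]=\int\limits_{\R^n}|\xi|^{2m}|{\cal F}u(\xi)|^2\,d\xi,\qquad u\in H^m(\R^n),
$$
where ${\cal F}$ is the unitary Fourier transform. It has two classical counterparts in an open set $\Omega\subseteq\R^n$. The Dirichlet one is obtained by restricting $Q_m$ to functions supported in $\overline\Omega$. The Navier one, $(-\Delta_\Omega)^m_N$, is the spectral power of the Laplacian $-\Delta_\Omega$ with form domain $H^1_0(\Omega)$. Their forms are denoted by $Q^D_{m,\Omega}$ and $Q^N_{m,\Omega}$. For $\Omega=\R^n$ both reduce to $Q_m$.

Musina and Nazarov measured how much a function located deep inside $\Omega$ feels the boundary.

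\begin{Proposition}\label{P:MN}
(\cite[Theorem 1]{MN3}, combined with \cite[Theorem 2]{MN2}). Let $m\notin\mathbb N$, and let $\Omega$ be bounded and smooth. If $u\in H^m(\R^n)$ and ${\rm supp}\,u\subset B_r\subset B_R\subset\Omega$, then
$$
\big|Q^N_{m,\Omega}[u]-Q^D_{m,\Omega}[u]\big|\le \frac{C(n,m)\,R^n}{(R-r)^{2n+2m}}\,\|u\|^2_{L_1}.
$$
\end{Proposition}

Thus, whatever happens at distance $R$ from the support is felt only through the $L_1$ norm, with a coefficient of order $R^{-n-2m}$. In \cite{MN3} this idea was applied to concentrating Sobolev extremals. The same power appears in our problem at large scales, where the relevant fact is that $|x|^{-n-2m}$ is summable at infinity. We prove a bilinear version of their estimate for the resolvent
$$
K_\Omega=\big(1+(-\Delta_\Omega)^m_N\big)^{-1}
$$
in arbitrary open sets. Functions on $\Omega$ are always extended by zero.

\begin{Theorem}\label{T:comp}
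Let $m>0$, $R>0$, and let $u\in L_2(\Omega)$ have bounded support. Assume that the open sets $\Omega$ and $\Omega'$ coincide in the $R$-neighborhood of ${\rm supp}\,u$. Then for any $v\in L_1\cap L_2(\R^n)$
\begin{equation}\label{comp}
\big|(K_\Omega u-K_{\Omega'}u,v)\big|\le \frac{C(n,m)}{R^{n+2m}}\,\|u\|_{L_1}\|v\|_{L_1}.
\end{equation}
\end{Theorem}

This estimate and its deterministic consequences are proved in Section \ref{S:comp}. Section \ref{S:loc} deals with our main object, the random operator
\begin{equation}\label{H}
H=(-\Delta_\Omega)^m_N+\lambda\sum_{j\in\Z^n}\omega_j\,w_j,\qquad w_j=w(\cdot-j),\quad\lambda>0.
\end{equation}
The following assumptions are in force throughout.

\begin{description}
\item[(A1)] The function $w\in L_\infty(\R^n)$ is nonnegative, compactly supported and nonzero.
\item[(A2)] The $\omega_j$ are independent and identically distributed in $[0,1]$, and $0$ belongs to the support of their law. There are $D>0$ and $\delta\in(0,1]$ such that $\mathbb P\{\omega_0\in{\cal B}\}\le D|{\cal B}|$ for all Borel sets ${\cal B}\subset[0,\delta]$.
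\end{description}

Almost surely there are arbitrarily large balls where the potential is arbitrarily small. Hence for $\Omega=\R^n$ the spectrum of $H$ is almost surely $[0,\infty)$. One speaks of {\em Anderson localization} in an interval if the spectrum there is pure point.

For $m=1$, localization near the bottom of the spectrum is classical. It was obtained by multiscale analysis, see \cite{HM}, \cite{CH}, \cite{BK}, \cite{GK}, and by the fractional moment method, see \cite{AENSS}, \cite{BNSS}. Both approaches use the locality of the Laplacian and the exponential decay of resolvents.

For non-integer $m$, which includes the massless relativistic operator $\sqrt{-\Delta}$, resolvents decay only like $|x|^{-n-2m}$. Lifshitz tails, the usual first step towards localization, are known for $m\in(0,1)$: see \cite{Ok} for Poisson potentials, \cite{KP} for alloy-type potentials and \cite{GR} for the lattice model. Localization for power-law hopping has been proved on the lattice, at large disorder or at energies separated from the unperturbed spectrum, see \cite{AM}, \cite{Ai}, \cite{Shi} and, for the discrete fractional Laplacian, \cite{DMR}. The band-edge results of \cite{LSZ} concern exponentially decaying hopping and a continuous analog of it. To our knowledge, localization for (\ref{H}) in $\R^n$ with non-integer $m$ has remained open. One obstruction is easy to see. The moment of order $\sigma$ of the resolvent can be summable only if $\sigma>\frac n{n+2m}$, while the continuous criteria in \cite{AENSS}, \cite{BNSS} work with $\sigma<\frac13$. For $m<1$ these conditions are incompatible in every dimension.

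Our main result solves this problem for all orders and dimensions. Theorems \ref{T:main} and \ref{T:sharp} below give quantitative statements; the former also covers arbitrary open sets and large disorder.

\begin{Theorem}\label{T:intro}
Let $\Omega=\R^n$, $n\ge1$, $m>0$, $m\notin\mathbb N$ and $\lambda>0$. There is $E_0>0$ with the following properties, where $P$ is the spectral projection of $H$ on $[0,E_0)$.

i) Almost surely, the range of $P$ has an orthonormal basis of eigenfunctions $\psi$ such that $(1+|x|)^q\psi\in L_1(\R^n)$ for all $q<2m$.

ii) For any compactly supported $f\in L_2(\R^n)$ and $0\le q<2m$,
$$
\E\,\sup_{t\in\R}\int\limits_{\R^n}|x|^q\,|e^{-itH}Pf|^2\,dx<\infty .
$$

iii) Almost surely, there are eigenfunctions $\psi$ with arbitrarily small eigenvalues such that $|x|^{2m}\psi\notin L_1(\R^n)$.
\end{Theorem}

As in \cite{Ai} and \cite{BNSS}, we expand the resolvent around an operator with a spectral gap. Ours is obtained by raising the potential in the rare blocks where it is small. The new device is to put an absorbing (complex) potential on an arbitrary finite family of blocks, and to estimate the resolvent on these blocks only. This leads to a closed inequality for {\em first} moments, so nothing is lost in the power $n+2m$.

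We fix some notation. $B_R$ stands for the ball $\{|x|<R\}$, and $\br x=1+|x|$. For $x\in\Z^n$, $\chi_x$ is the indicator of the cube $x+[0,1)^n$. We write $\|\cdot\|$ for the $L_2$ norm and for the operator norm, and $\|\cdot\|_{\mathfrak S_p}$ for the Schatten norms; $p=\infty$ means the operator norm. We put
$$
\alpha=n+2m,\qquad \rho(x)=\br x^{-\alpha}\ln(e+|x|),\qquad {\cal L}=(-\Delta_\Omega)^m_N,
$$
and fix an integer $k\ge n/m$. Positive constants $C$ and exponents $N=N(n,m)$ may change from line to line. They never depend on $\Omega$.

\section{Proof of Theorem \ref{T:comp} and decay of resolvents}\label{S:comp}

In \cite{MN3} the operators are compared through a local elliptic problem with one more variable. We take a hyperbolic problem instead, following Cheeger, Gromov and Taylor \cite{CGT}. This handles all $m$ at once and requires no smoothness of the boundary.
\smallskip

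\noindent{\bf Proof of (\ref{comp})}. Put $F(t)=(1+|t|^{2m})^{-1}$, $A=(-\Delta_\Omega)^{1/2}$ and $A'=(-\Delta_{\Omega'})^{1/2}$. Let $\mu$ be the even finite complex measure on $\R$ such that
$$
\int g\,d\mu=(g(A)u-g(A')u,v)
$$
for bounded even Borel functions $g$. We have to estimate $\int F\,d\mu$.

Solutions of the wave equation with Dirichlet condition propagate with speed at most one; the energy proof of this fact works in any open set. By uniqueness, $\cos(sA)u=\cos(sA')u$ for $|s|<R$. So the Fourier transform $\widehat\mu(s)=\int e^{-ist}d\mu(t)$ vanishes on $(-R,R)$. Fix an even function $\f\in{\cal C}_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and define $\phi_R$ by $\widehat\phi_R(s)=\f(s/R)$. Then $\phi_R*\mu=0$, and therefore
\begin{equation}\label{FR}
\int F\,d\mu=\int F_R\,d\mu,\qquad F_R:=F-F*\phi_R .
\end{equation}

For $t\ne0$ and $l\ge0$ we have $|(F-1)^{(l)}(t)|\le C(l)|t|^{2m-l}$. Split $F-1$ by a smooth dyadic partition of unity. For the piece supported in $|t|\sim2^j$, the $l$-th derivative of the Fourier transform is bounded by $C(l,l')2^{j(1+2m+l)}(1+2^j|s|)^{-l'}$ with arbitrary $l'$. Summation over $j\in\Z$ gives
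$$
|\widehat F^{(l)}(s)|\le C(l)\,|s|^{-1-2m-l},\qquad s\ne0.
$$
Hence the $l$-th derivative of $\widehat F_R=(1-\f(\cdot/R))\widehat F$ has $L_1$ norm at most $C(l)R^{-2m-l}$. Taking $l=0$ and $l=4n$, we get
$$
|F_R(t)|\le C R^{-2m}(1+R^2t^2)^{-2n}.
$$
The Dirichlet heat kernel is dominated by the free one, so $\|e^{-tA^2}u\|\le Ct^{-n/4}\|u\|_{L_1}$, and
\begin{equation}\label{L1L2}
\|(1+R^2A^2)^{-n}u\|\le C\int\limits_0^\infty t^{n-1}e^{-t}\|e^{-tR^2A^2}u\|\,dt\le CR^{-n/2}\|u\|_{L_1}.
\end{equation}
The same holds for $v|_\Omega$. Thus $|(F_R(A)u,v)|\le CR^{-\alpha}\|u\|_{L_1}\|v\|_{L_1}$, and similarly for $A'$. Now (\ref{comp}) follows from (\ref{FR}).
\QED

For a bounded operator $T$ in $L_2(\Omega)$ we introduce the norms
$$
[T]_p=\sup_{x,y\in\Z^n}\br{x-y}^{\alpha}\,\|\chi_xT\chi_y\|_{\mathfrak S_p},\qquad 2\le p\le\infty .
$$
Let $\varpi$ be either of the weights $\br x^{-\alpha}$, $\rho(x)$ on $\Z^n$. It is summable, and $\varpi(x')\le C\varpi(x)$ for $|x'|\ge|x|/2$. Hence $\varpi*\varpi\le C\varpi$. This has two consequences. First, by the H\"older inequality for Schatten norms,
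\begin{equation}\label{prod}
[TT']_r\le C\,[T]_p\,[T']_{p'},\qquad \tfrac1r=\tfrac1p+\tfrac1{p'}\le\tfrac12 .
\end{equation}
Second, by iteration, there is $\eps_0(n,m)>0$ such that for any bounded sequence $t\ge0$ on $\Z^n$ and any $c>0$
\begin{equation}\label{iter}
t\le c\,\varpi(\cdot-y)+\eps_0\,\varpi*t\qquad\Longrightarrow\qquad t\le2c\,\varpi(\cdot-y).
\end{equation}

\begin{Corollary}\label{C:K}
For any open set $\Omega$ we have $[K_\Omega]_{2k}\le C(n,m)$.
\end{Corollary}

\proof
Let $|x-y|\ge2\sqrt n$, $u=\chi_yu$, $v=\chi_xv$ and $R=|x-y|/2$. Let $\Omega'$ be the intersection of $\Omega$ with the open $R$-neighborhood of ${\rm supp}\,u$. Then $(K_{\Omega'}u,v)=0$. By (\ref{comp}), the operator $\chi_xK_\Omega\chi_y$ has a kernel bounded by $C|x-y|^{-\alpha}$. This bounds its norm in $\mathfrak S_2$, hence in $\mathfrak S_{2k}$.

For the remaining $x$ we use the Jensen inequality for traces, the relation $mk\ge n$ and (\ref{L1L2}):
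$$
\|K_\Omega\chi_y\|_{\mathfrak S_{2k}}^{2k}={\rm Tr}\,(\chi_yK_\Omega^2\chi_y)^k\le\|K_\Omega^k\chi_y\|^2_{\mathfrak S_2}
\le C\|(1+A^2)^{-n}\chi_y\|^2_{\mathfrak S_2}\le C.
$$
\QED

Next we add a potential. It is essential that the constants depend polynomially on the size of the spectral gap. Part $i)$ below is a version of Jaffard's lemma \cite{Ja}; polynomial bounds of this type can be found in \cite{SS}. We give a proof by Sj\"ostrand's commutator argument \cite{Sj}.

\begin{Lemma}\label{L:inv}
Let $M\ge1$.

i) If $[T]_\infty\le M$ and $\|T^{-1}\|\le M$, then $[T^{-1}]_\infty\le C(n,m)M^N$.

ii) If $V$ is a complex potential, $|V|\le M$ and $\|({\cal L}+V)^{-1}\|\le M$, then $[({\cal L}+V)^{-1}]_{2k}\le C(n,m)M^N$.
\end{Lemma}

\proof
$i)$ For $R\ge1$ and $j\in\Z^n$, let $\f_j$ be the function equal to $\prod_{\nu=1}^n(1-|x_\nu/R-j_\nu|)_+$ on each cube $x+[0,1)^n$, $x\in\Z^n$. Then $\sum_j\f_j=1$. With $\gamma=\min\{m,1\}$, the Schur test gives
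$$
\|T\f_j-\f_jT\|\le CM\sum_{x\in\Z^n}\br x^{-\alpha}\min\{1,|x|/R\}\le CMR^{-\gamma}.
$$
If $\max_\nu|j_\nu-l_\nu|\ge3$, then $\f_j\f_l=0$, and the same test gives
$$
\|\f_jT\f_lu\|\le CMR^n(R|j-l|)^{-\alpha}\|\f_lu\|=CMR^{-2m}|j-l|^{-\alpha}\|\f_lu\|.
$$
Let $Tu=f=\chi_yf$ and $t_j=\|\f_ju\|$. From $T\f_ju=\f_jf+\sum_l(T\f_j-\f_jT)\f_lu$ we get
$$
t_j\le M\|\f_jf\|+CM^2R^{-\gamma}\sum_l\br{j-l}^{-\alpha}t_l .
$$
Choose $R=CM^{2/\gamma}$ with $C$ so large that (\ref{iter}) applies. Then $t_j\le CM\br{j-y/R}^{-\alpha}\|f\|$, whence $\|\chi_xu\|\le CMR^\alpha\br{x-y}^{-\alpha}\|f\|$.

$ii)$ Put $G=({\cal L}+V)^{-1}$ and $T=1+K_\Omega(V-1)$. The resolvent identity gives $T^{-1}=1-G(V-1)$ and $G=T^{-1}K_\Omega$. It remains to use $i)$, Corollary \ref{C:K} and (\ref{prod}).
\QED

\section{Anderson localization for fractional Laplacians}\label{S:loc}

We start with an averaging lemma. Its first inequality is the usual spectral averaging, cf. \cite{CH}. The second one is a variant of the weak $L_1$ bound in \cite[Section 3]{AENSS}, which we prove by Kolmogorov's classical argument.

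\begin{Lemma}\label{L:av}
Let $T$ be a bounded perturbation of a self-adjoint operator, with $\Im T\le-\eps<0$. Let $U\ge0$ be a bounded operator, and put $G(\eta)=(T+\eta U^2)^{-1}$. Then for any vector $v$, any $J\in\mathfrak S_2$ and $\frac12\le\sigma<1$,
\begin{gather}
\int\limits_\R\Im(G(\eta)Uv,Uv)\,\frac{d\eta}{1+\eta^2}\le\pi\|v\|^2,\label{av1}\\
\int\limits_\R\|JUG(\eta)Uv\|^\sigma\frac{d\eta}{1+\eta^2}\le\frac C{1-\sigma}\,\big(\|J\|_{\mathfrak S_2}\|v\|\big)^\sigma,\label{av2}
\end{gather}
where $C$ is an absolute constant.
\end{Lemma}

\proof
We can assume $Uv\ne0$. The function $\Phi(\eta)=(G(\eta)Uv,Uv)$ is bounded and analytic for $\Im\eta\le0$, and $\Im\Phi>0$ there. Since $\|UG(-i)Uv\|^2\le\Im\Phi(-i)\le\|UG(-i)Uv\|\,\|v\|$, we have $|\Phi(-i)|\le\|v\|^2$. The Poisson formula for $\Im\Phi$ at the point $-i$ gives (\ref{av1}). The same formula for the harmonic function
$$
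\Re(-i\Phi)^\sigma\ge\cos\tfrac{\pi\sigma}2\cdot|\Phi|^\sigma\ge(1-\sigma)|\Phi|^\sigma
$$
gives, after polarization on unit vectors and rescaling,
$$
\int\limits_\R|(UG(\eta)Uv,v')|^\sigma\frac{d\eta}{1+\eta^2}\le\frac C{1-\sigma}\,(\|v\|\,\|v'\|)^\sigma .
$$
Write $J^*J=\sum s_l^2(\cdot,e_l)e_l$ with orthonormal $e_l$. Take $v'=\sum s_l\gamma_le_l$, where $\gamma_l$ are independent standard complex Gaussians. The mean of $|(h,v')|^\sigma$ equals $\Gamma(1+\frac\sigma2)\|Jh\|^\sigma$ for any $h$, and the mean of $\|v'\|^\sigma$ is at most $\|J\|_{\mathfrak S_2}^\sigma$. This proves (\ref{av2}).
\QED

Now we introduce three parameters: $L\in\mathbb N$, $\theta\in(0,\lambda\delta]$ and $E_0>0$. We divide $\Z^n$ into {\em blocks} $\Lambda_b=b+\{0,\dots,L-1\}^n$, $b\in L\Z^n$, and put
$$
U_b=\Big(\sum_{j\in\Lambda_b}w_j\Big)^{1/2},\qquad H[a]={\cal L}+\sum_ja_jw_j .
$$
The spectral parameter will be $z=E+i\eps$ with $|E|<E_0$ and $0<\eps\le1$.

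A sequence $a$ is called {\em filled} if $0\le\Re a_j\le\lambda$ and $-1\le\Im a_j\le0$ for all $j$, and every block contains a site $j$ with $\Re a_j\ge\theta$. Let $M\in[1,\infty]$ be the least number such that the operators $\widetilde G=(H[a]-z)^{-1}$ satisfy
\begin{equation}\label{M}
[\widetilde G]_\infty\le M,\qquad[\widetilde GV_1\widetilde G\cdots V_{k-1}\widetilde G]_2\le M
\end{equation}
for all $\Omega$, all such $z$, all filled $a$ and all potentials $|V_l|\le1$. Finally, we set
$$
M_1=M^kL^{2n+\alpha},\qquad\beta=(D/\lambda)^{L^n}(2\theta)^{L^n-1}.
$$
The small quantity in our argument is $\beta M_1$.

\begin{Lemma}\label{L:small}
i) Let $\lambda>0$ and $\theta=\lambda\min\{\delta,\frac1{4D}\}$. One can choose $E_0=E_0(L)>0$ so that $\beta M_1\to0$ as $L\to\infty$.

ii) Let $0<m<1$ and $\sum_jw_j\ge c_0>0$. Given $E_0>0$, take $L=1$ and $\theta=(E_0+1)/c_0$. Then $\beta M_1\to0$ as $\lambda\to\infty$.
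\end{Lemma}

\proof
$i)$ Let $a$ be filled. Pick $j(b)\in\Lambda_b$ with $\Re a_{j(b)}\ge\theta$, and put $V_0=\theta\sum_bw_{j(b)}$. Let ${\cal K}_b$ be a cube of side $CL$ containing $b+[0,L)^n$ and ${\rm supp}\,w_{j(b)}$. If $\bar u$ is the mean value of $u\in H^1(\R^n)$ over ${\cal K}_b$, then
$$
|\bar u|^2\int w\le2\int w_{j(b)}|u|^2+C\int\limits_{{\cal K}_b}|u-\bar u|^2 .
$$
We apply the Poincar\'e inequality in the cubes ${\cal K}_b$, which have bounded overlap, and obtain
$$
\kappa\|u\|^2\le\frac12\|\nabla u\|^2+\int V_0|u|^2,\qquad\kappa=C^{-1}L^{-n-2}\le1.
$$
Now let $u\in{\rm Dom}(Q^N_{m,\Omega})$, and let $\Pi$ be the spectral projection of $-\Delta_\Omega$ on $[0,\kappa]$. The last inequality for $\Pi u\in H_0^1(\Omega)$ gives
$$
\kappa\|\Pi u\|^2\le2\int V_0|\Pi u|^2\le4\int V_0|u|^2+C\|u-\Pi u\|^2 .
$$
Moreover, $\|u-\Pi u\|^2\le\kappa^{-m}Q^N_{m,\Omega}[u]$. Therefore $\Re H[a]\ge{\cal L}+V_0\ge2E_0$ with $E_0=C^{-1}\kappa^{1+m}$, and $\|\widetilde G\|\le E_0^{-1}$. Lemma \ref{L:inv} and (\ref{prod}) yield $M_1\le CL^N$, whereas $\beta\le(2\theta)^{-1}2^{-L^n}$.

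$ii)$ For filled $a$ we now have $\Re(\sum a_jw_j-z)\ge1$. Since $m<1$, the semigroup $e^{-t{\cal L}}$ is subordinate to the heat semigroup and preserves positivity. The Trotter formula gives $|\widetilde Gf|\le K_\Omega|f|$ pointwise. Hence the product in (\ref{M}) is dominated by $K_\Omega^k$. Pointwise domination implies the inequalities between operator norms and between Hilbert--Schmidt norms. So $M\le C(n,m)$ by Corollary \ref{C:K} and (\ref{prod}), whereas $\beta=D/\lambda$.
\QED

We can now state the precise localization result. By $P_E$ we denote the orthogonal projection on ${\rm Ker}(H-E)$.

\begin{Theorem}\label{T:main}
Let $n\ge1$, $m>0$.

i) For any $\lambda>0$ there are $E_0>0$ and $C$ such that the following holds for every open set $\Omega\subseteq\R^n$. Almost surely the spectrum of $H$ in $[0,E_0)$ is pure point, and
\begin{equation}\label{corr}
\E\sum_{E<E_0}\|\chi_xP_Ef\|\le C\,\frac{\ln(e+|x-y|)}{(1+|x-y|)^{n+2m}}\,\|f\|
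\end{equation}
for all $x,y\in\Z^n$ and $f=\chi_yf\in L_2(\Omega)$.

ii) If $m<1$ and $\sum_jw_j\ge c_0>0$, then the same holds with any prescribed $E_0$, provided $\lambda$ is large enough.
\end{Theorem}

\proof
Let $\|f\|=1$ and fix $z$. In Steps 1--3 the constants $C$ depend only on $n$, $m$, $w$ and $\theta$.
\smallskip

\noindent{\bf Step 1. Expansion over bad blocks.} For a finite set $S\subset L\Z^n$ we put $G_S=(H[a]-z)^{-1}$, where
$$
a_j=\theta-i\quad\text{if}\ \ j\in\Lambda_b,\ b\in S;\qquad a_j=\lambda\omega_j\quad\text{otherwise}.
$$
In particular, $G_\emptyset=(H-z)^{-1}$. We call $b\notin S$ {\em bad} if $a_j\le\theta$ for all $j\in\Lambda_b$, and we denote the indicator of this event by ${\bf 1}_b$. Replacing $a_j$ by $\theta$ in all bad blocks, we get a filled sequence. Let $\widetilde G$ be the corresponding resolvent. Then $G_S=\widetilde G+\widetilde GWG_S$, where
$$
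W=\sum_{b\notin S}{\bf 1}_bW_b,\qquad W_b=\sum_{j\in\Lambda_b}(\theta-a_j)w_j,\qquad0\le W\le C.
$$
By iteration,
$$
G_S=\sum_{l=0}^{k-1}(\widetilde GW)^l\widetilde G+(\widetilde GW)^kG_S.
$$
Let $\Xi$ be either $\chi_x$ with $x\in\Z^n$, or $U_x$ with $x\in L\Z^n$. In both cases $|\Xi|\le C$, and $\Xi$ is supported within distance $CL$ of $x$. By (\ref{M}) and (\ref{prod}),
\begin{equation}\label{exp}
\|\Xi G_Sf\|\le CM_1\br{x-y}^{-\alpha}+\sum_{b\notin S}X_b,\qquad
X_b:={\bf 1}_b\,\|\Xi(\widetilde GW)^{k-1}\widetilde GW_bG_Sf\|.
\end{equation}

\noindent{\bf Step 2. Averaging over one block.} Fix $b\notin S$. Let $\E_b$ be the expectation with respect to $\omega_j$, $j\in\Lambda_b$, the other variables being frozen. The quantities
$$
Y_c=\|U_cG_{S\cup\{b\}}f\|,\qquad c\in S\cup\{b\},
$$
do not depend on $\omega_j$, $j\in\Lambda_b$. We claim that
\begin{gather}
\E_bX_b^\sigma\le\frac{C\beta}{1-\sigma}\,\big(M_1\br{x-b}^{-\alpha}Y_b\big)^\sigma,\qquad\tfrac12\le\sigma<1;\label{one}\\
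\E_b\big({\bf 1}_b\|U_cG_Sf\|^2\big)\le C\beta\,(Y_b+Y_c)^2,\qquad c\in S.\label{two}
\end{gather}

Introduce the variables $\eta=a_b$ and $\zeta_j=a_j-\eta$, $j\in\Lambda_b$, so that $\zeta_b=0$. The Jacobian equals $1$. If $b$ is bad, then $0\le\eta\le\theta$ and $|\zeta_j|\le\theta$. On this event the joint density of the $a_j$, $j\in\Lambda_b$, is at most $(D/\lambda)^{L^n}$ by (A2). Hence for $\Psi\ge0$
\begin{equation}\label{line}
\E_b({\bf 1}_b\Psi)\le\beta\sup_{|\zeta_j|\le\theta}\int\limits_0^\theta{\bf 1}_b\Psi\,d\eta .
\end{equation}
Fix $\zeta$. As a function of $\eta$, the resolvent $G_S=G(\eta)$ has the form required in Lemma \ref{L:av}, with $U=U_b$. It is defined for all $\Im\eta\le0$, and
\begin{equation}\label{res}
G(\eta)f=G(-i)f-(\eta+i)\,G(\eta)U_bv,\qquad v:=U_bG(-i)f.
\end{equation}
Taking the imaginary part of the equation for $G(\eta)g$, we see that
\begin{equation}\label{diss}
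\|U_cG(\eta)g\|^2\le\Im(G(\eta)g,g),\qquad g\in L_2(\Omega),
\end{equation}
for $c\in S$; if $\eta=-i$, this is true for $c=b$ as well. It follows that $\|U_cG(-i)U_b\|\le1$, first for $c=b$ and then for $c\in S$.

Write $\sum_{j\in\Lambda_b}(\theta-\zeta_j)w_j=hU_b^2$ with a function $|h|\le2\theta$. Then
$$
G(-i)=G_{S\cup\{b\}}+G(-i)U_b\,h\,U_bG_{S\cup\{b\}},
$$
and consequently
\begin{equation}\label{v}
\|v\|\le CY_b,\qquad\|U_cG(-i)f\|\le Y_c+CY_b,\quad c\in S.
\end{equation}
By (\ref{diss}) and (\ref{av1}), $\int_0^\theta\|U_cG(\eta)U_bv\|^2d\eta\le C\|v\|^2$. Together with (\ref{line}), (\ref{res}) and (\ref{v}), this proves (\ref{two}).

As long as $b$ is bad, $\widetilde G$ does not depend on $\eta$, while $W_b=(h-\eta)U_b^2$ and $W$ are affine in $\eta$. Therefore
$$
\Xi(\widetilde GW)^{k-1}\widetilde GW_b=\sum_{l=0}^k\eta^lJ_lU_b,
$$
where $J_l$ does not depend on $\eta$ and is a sum of at most $2^k$ products $\Xi\widetilde GV_1\cdots V_{k-1}\widetilde GV_kU_b$ with potentials bounded by $C$. By (\ref{M}), $\|J_l\|_{\mathfrak S_2}\le CM_1\br{x-b}^{-\alpha}$. Further, (\ref{res}) gives
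$$
J_lU_bG(\eta)f=J_lv-(\eta+i)J_lU_bG(\eta)U_bv .
$$
So (\ref{one}) follows from (\ref{av2}), (\ref{v}) and (\ref{line}).
\smallskip

\noindent{\bf Step 3. First moments.} For $c\in L\Z^n$ put
$$
t_c=\sup_{S\ni c}\E\|U_cG_Sf\|,
$$
and put $t_c=0$ for other $c\in\Z^n$. This sequence is bounded by $C/\eps$.

Let $c\in S$ and $Z=\|U_cG_Sf\|$. Inequality (\ref{exp}) with $\Xi=U_c$ remains true if each $X_b$ is replaced by $\min\{X_b,Z\}$. Indeed, either nothing changes, or one of the new summands equals $Z$. For $\frac12\le\tau<1$ we have $\min\{X_b,Z\}\le X_b^\tau({\bf 1}_bZ)^{1-\tau}$. Take $\sigma=\frac{2\tau}{1+\tau}$, so that $\frac\tau\sigma+\frac{1-\tau}2=1$ and $1-\sigma\ge\frac{1-\tau}2$. The H\"older inequality, (\ref{one}) and (\ref{two}) give
$$
\E_b\min\{X_b,Z\}\le(\E_bX_b^\sigma)^{\frac\tau\sigma}\,\big(\E_b({\bf 1}_bZ^2)\big)^{\frac{1-\tau}2}
\le\frac{C\beta M_1}{1-\tau}\,\br{c-b}^{-\tau\alpha}(Y_b+Y_c).
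$$
We choose $\tau$ depending on $b$, namely $1-\tau=(2\ln(e+|c-b|))^{-1}$. Then $(1-\tau)^{-1}\br{c-b}^{-\tau\alpha}\le C\rho(c-b)$. Since $\E Y_b\le t_b$ and $\E Y_c\le t_c$, we arrive at
$$
t_c\le CM_1\rho(c-y)+C\beta M_1\sum_b\rho(c-b)(t_b+t_c).
$$
In both cases of the theorem, Lemma \ref{L:small} allows us to make $\beta M_1$ as small as we wish while $\theta$ stays fixed. We choose the parameters so that the term with $t_c$ can be absorbed and (\ref{iter}) applies. From now on the constants may depend on these parameters. We obtain
\begin{equation}\label{first}
t_c\le C\rho(c-y),
\end{equation}
uniformly in $z$ and $\Omega$.
\smallskip

\noindent{\bf Step 4. Bounded sets.} Take $S=\emptyset$ and $\Xi=\chi_x$ in (\ref{exp}). By subadditivity of the power $\sigma$, (\ref{one}), the Jensen inequality and (\ref{first}),
\begin{equation}\label{frac}
\E\|\chi_x(H-z)^{-1}f\|^\sigma\le C+\frac C{1-\sigma}\sum_b\big(\rho(x-b)\rho(b-y)\big)^\sigma,\qquad\tfrac12\le\sigma<1.
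\end{equation}
Let $\Omega$ be bounded and $I=(-E_0,E_0)$. The spectrum of $H$ is discrete, and near an eigenvalue $E'$ we have $(H-E)^{-1}=(E'-E)^{-1}P_{E'}+O(1)$. This implies the well-known formula (cf. \cite[Chapter 7]{AW})
$$
\sum_{E\in I}\|\chi_xP_Ef\|=\lim_{\sigma\uparrow1}\frac{1-\sigma}2\int\limits_I\|\chi_x(H-E)^{-1}f\|^\sigma dE .
$$
We integrate (\ref{frac}) over $E\in I$ and use the Fatou lemma, first as $\eps\to0$ and then as $\sigma\to1$. Since $\rho*\rho\le C\rho$, we get (\ref{corr}).
\smallskip

\noindent{\bf Step 5. Arbitrary open sets.} Let $V$ be the potential in (\ref{H}), and let $H_r$ be the operator (\ref{H}) in $\Omega_r=\Omega\cap B_r$. Functions of $H_r$, as well as $K_{\Omega_r}$, are extended by zero to $L_2(\Omega)$. If $u\in L_2(\Omega)$ has bounded support, then for large $r$ Theorem \ref{T:comp} and Corollary \ref{C:K} give
$$
\|\chi_x(K_{\Omega_r}-K_\Omega)u\|\le C(u)\min\{r^{-\alpha},\br x^{-\alpha}\}.
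$$
Hence $K_{\Omega_r}\to K_\Omega$ strongly. The operators $(1+K_{\Omega_r}V)^{-1}=1-(H_r+1)^{-1}V$ are uniformly bounded, so
$$
(H_r+1)^{-1}=(1+K_{\Omega_r}V)^{-1}K_{\Omega_r}\to(H+1)^{-1}
$$
strongly. Thus $g(H_r)\to g(H)$ strongly for continuous compactly supported $g$.

Let $P(\cdot)$ be the spectral measure of $H$, and let ${\cal Q}(x)$ be the total variation on $I$ of the vector measure $\chi_xP(\cdot)f$. By regularity of the scalar spectral measure of $f$,
$$
{\cal Q}(x)=\sup\sum_l\|\chi_xg_l(H)f\|,
$$
where the supremum is taken over finite families of continuous functions $g_l$, compactly supported in $I$, with $\sum|g_l|\le1$. In particular, ${\cal Q}(x)$ is lower semicontinuous in $\omega$, hence measurable. It does not exceed the lower limit of the same quantities for $H_r$. By Step 4 and the Fatou lemma, $\E{\cal Q}(x)\le C\rho(x-y)$.

So $\sum_x{\cal Q}(x)<\infty$ almost surely. We have $\|\chi_xe^{-itH}P(I)f\|\le{\cal Q}(x)$ for all $t$, and the operators $\chi_xP(I)$ are compact by Lemma \ref{L:inv}, applied to $(H+1)^{-1}$. Hence the orbit $\{e^{-itH}P(I)f\}_{t\in\R}$ is precompact in $L_2(\Omega)$. By the RAGE theorem (see \cite[Chapter 2]{AW}), a vector with precompact orbit lies in the closed span of eigenvectors. We let $f$ run over a countable total set of functions, each supported in one cube, and conclude that the spectrum in $I$ is almost surely pure point. Then ${\cal Q}(x)=\sum_{E<E_0}\|\chi_xP_Ef\|$, and (\ref{corr}) is proved.
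\QED

\noindent{\bf Proof of Theorem \ref{T:intro}, $i)$ and $ii)$}. Let $f$ have compact support and $0\le q<2m$. By (\ref{corr}),
\begin{equation}\label{weighted}
\E\sum_x\br x^q\sum_{E<E_0}\|\chi_xP_Ef\|<\infty .
\end{equation}
Since $\|\chi_xe^{-itH}Pf\|^2\le\|f\|\sum_{E<E_0}\|\chi_xP_Ef\|$, we get $ii)$. Next, let $f$ run over a countable total set. Almost surely $\br x^qP_Ef\in L_1$ for all these $f$, all $E<E_0$ and all $q<2m$. The Gram--Schmidt process in each eigenspace gives $i)$.
\QED

Our last statement contains part $iii)$ of Theorem \ref{T:intro}. It shows that the power in (\ref{corr}) is the right one.

\begin{Theorem}\label{T:sharp}
Let $\Omega=\R^n$, $m\notin\mathbb N$ and $0<E_1\le E_0$. Almost surely, $H$ has an eigenfunction $\psi$ with eigenvalue less than $E_1$ such that $|x|^{2m}\psi\notin L_1(\R^n)$. Moreover, even if the sum in (\ref{corr}) is restricted to $E<E_1$, the weight $\rho$ cannot be replaced by any weight $\rho_1\ge0$ with $\sum_x|x|^{2m}\rho_1(x)<\infty$.
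\end{Theorem}

\proof
We first find an eigenfunction with nonzero integral. Put $T=(H+1)^{-1}$. By Lemma \ref{L:inv}, $[T]_\infty\le C$ and $[(T-z)^{-1}]_\infty\le C|\Im z|^{-N}$ for non-real $z$ in a bounded set. For $h\in{\cal C}_0^\infty(\R)$, the Helffer--Sj\"ostrand formula \cite[Section 2.2]{Da} reads
$$
h(T)=\frac1\pi\int\limits_{\mathbb C}\bar\partial\widetilde h(z)\,(T-z)^{-1}\,d^2z,
$$
where $\widetilde h$ is a compactly supported extension of $h$ with $|\bar\partial\widetilde h|\le C|\Im z|^N$. Hence $[h(T)]_\infty\le C$. So $h(T)$ is bounded with respect to the norm $\|u\|_*=\sum_x\|\chi_xu\|$, which dominates the $L_1$ norm.

Take $g\in{\cal C}_0^\infty(-E_1,E_1)$ equal to $1$ near zero. The function $\frac s{1-s}\big(1-g(\frac1s-1)\big)$ is smooth on $[0,1]$; extend it to $h\in{\cal C}_0^\infty(\R)$. Then $f-g(H)f=h(T)Hf$ for $f\in{\cal C}_0^\infty(\R^n)$.

Fix $\phi\in{\cal C}_0^\infty(B_1)$ with $\int\phi=1$. By (A2), almost surely for every $R\in\mathbb N$ there is $x_0\in\Z^n$ such that $V\le1/R$ in $x_0+B_R$. Put $f=\phi((\cdot-x_0)/R)$. Since $|(-\Delta)^m\phi(x)|\le C\br x^{-\alpha}$, we have
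$$
\Big|R^n-\int g(H)f\,dx\Big|\le C\|Hf\|_*\le C(R^{n-2m}+R^{n-1}).
$$
Thus $\int g(H)f\,dx\ne0$ for large $R$. There are only countably many possible functions $f$. By (\ref{weighted}), almost surely for each of them the series $g(H)f=\sum_Eg(E)P_Ef$ converges in $L_1$. Therefore some $\psi=P_Ef\in L_1$ with $E<E_1$ satisfies $\int\psi\,dx\ne0$.

Now we use dilations once more. Take a nonzero $\f\ge0$ in ${\cal C}_0^\infty(B_2\setminus\overline B_1)$. Testing the equation $H\psi=E\psi$ with $\f(\cdot/R)$, we get
\begin{equation}\label{test}
\int\limits_{\R^n}\psi(x)\,\big((-\Delta)^m\f\big)(x/R)\,dx=R^{2m}\int\limits_{\R^n}(E-V)\,\psi(x)\,\f(x/R)\,dx .
\end{equation}
As $R\to\infty$, the left-hand side tends to $(-\Delta)^m\f(0)\int\psi\,dx$. This limit is nonzero, because for $m\notin\mathbb N$
$$
(-\Delta)^m\f(0)=\frac{4^m\,\Gamma(\frac n2+m)}{\pi^{n/2}\,\Gamma(-m)}\int\limits_{\R^n}\frac{\f(x)}{|x|^{n+2m}}\,dx\ne0 .
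$$
If $|x|^{2m}\psi$ were summable, the right-hand side of (\ref{test}) would tend to zero. This proves the first assertion.

Finally, (\ref{corr}) with the weight $\rho_1$ would give $|x|^{2m}P_Ef\in L_1$ almost surely, for all $E<E_1$ and all $f$ in our countable family. We have just seen that this is false.
\QED

We do not decide here whether the logarithm in (\ref{corr}) is necessary, nor whether part $ii)$ of Theorem \ref{T:intro} fails for $q=2m$. Laws with an atom at zero, such as the Bernoulli law, are not covered by (A2).

\footnotesize
\begin{thebibliography}{99}

\bibitem{Ai} M. Aizenman, Localization at weak disorder: some elementary bounds, Rev. Math. Phys. {\bf 6} (1994), 1163--1182.

\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J.H. Schenker and G. Stolz, Moment analysis for localization in random Schr\"odinger operators, Invent. Math. {\bf 163} (2006), 343--413.

\bibitem{AM} M. Aizenman and S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, Comm. Math. Phys. {\bf 157} (1993), 245--278.

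\bibitem{AW} M. Aizenman and S. Warzel, {\em Random operators}, Grad. Stud. Math. {\bf 168}, AMS, Providence, 2015.

\bibitem{BK} J. Bourgain and C.E. Kenig, On localization in the continuous Anderson--Bernoulli model in higher dimension, Invent. Math. {\bf 161} (2005), 389--426.

\bibitem{BNSS} A. Boutet de Monvel, S. Naboko, P. Stollmann and G. Stolz, Localization near fluctuation boundaries via fractional moments and applications, J. Anal. Math. {\bf 100} (2006), 83--116.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. {\bf 17} (1982), 15--53.

\bibitem{CH} J.-M. Combes and P.D. Hislop, Localization for some continuous, random Hamiltonians in $d$-dimensions, J. Funct. Anal. {\bf 124} (1994), 149--180.

\bibitem{Da} E.B. Davies, {\em Spectral theory and differential operators}, Cambridge Univ. Press, 1995.

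\bibitem{DMR} M. Disertori, R. Maturana Escobar and C. Rojas-Molina, Decay of the Green's function of the fractional Anderson model and connection to a long-range SAW, J. Stat. Phys. {\bf 191} (2024).

\bibitem{GR} M. Gebert and C. Rojas-Molina, Lifshitz tails for the fractional Anderson model, J. Stat. Phys. {\bf 179} (2020), 341--353.

\bibitem{GK} F. Germinet and A. Klein, A comprehensive proof of localization for continuous Anderson models with singular random potentials, J. Eur. Math. Soc. {\bf 15} (2013), 53--143.

\bibitem{HM} H. Holden and F. Martinelli, On absence of diffusion near the bottom of the spectrum for a random Schr\"odinger operator on $L^2(\R^\nu)$, Comm. Math. Phys. {\bf 93} (1984), 197--217.

\bibitem{Ja} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 7} (1990), 461--476.

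\bibitem{KP} K. Kaleta and K. Pietruska-Pa{\l}uba, Lifschitz tail for alloy-type models driven by the fractional Laplacian, J. Funct. Anal. {\bf 279} (2020); arXiv:1906.03419.

\bibitem{LSZ} S. Liu, Y. Shi and Z. Zhang, On localization for the alloy-type Anderson--Bernoulli model with long-range hopping, arXiv:2508.12714.

\bibitem{MN2} R. Musina and A.I. Nazarov, On fractional Laplacians -- 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 1667--1673.

\bibitem{MN3} R. Musina and A.I. Nazarov, On fractional Laplacians -- 3, ESAIM Control Optim. Calc. Var. {\bf 22} (2016), 832--841.

\bibitem{Ok} H. \^Okura, On the spectral distributions of certain integro-differential operators with random potential, Osaka J. Math. {\bf 16} (1979), 633--666.

\bibitem{Shi} Y. Shi, A multi-scale analysis proof of the power-law localization for random operators on $\Z^d$, J. Differential Equations {\bf 297} (2021), 201--225.

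\bibitem{SS} C.E. Shin and Q. Sun, Polynomial control on stability, inversion and powers of matrices on simple graphs, J. Funct. Anal. {\bf 276} (2019), 148--182.

\bibitem{Sj} J. Sj\"ostrand, Wiener type algebras of pseudodifferential operators, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1994--1995, Exp. IV, \'Ecole Polytechnique, Palaiseau.

\end{thebibliography}

\end{document}
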